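\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Sp}{\mathbb S}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\bf\Large An Isometrical $\mathbb{KP}^n$-Theorem\\[2mm]
without Dimension Conditions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip4mm

\noindent{\bf Abstract.} We show that a complete Riemannian manifold
$M^n$ with $\sec_M\geq1$ is covered isometrically by the unit sphere
or by a canonical projective space as soon as one geodesic of length
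$2\pi$ misses one open ball of radius $\frac\pi2$. The length $2\pi$
is optimal in every dimension. This classifies the manifolds with
$\sec\geq 1$ that contain complete totally geodesic submanifolds
$M_1^{n_1}$ and $M_2^{n_2}$, not both points, with
$|M_1M_2|\geq\frac\pi2$. Su, Sun and Wang obtained the classification
for $n_1+n_2=n-2$, up to two exceptional cases, and asked about
$n_1+n_2\geq n-8$. We remove both the dimension condition and the
exceptions.

\setcounter{section}{-1}

\section{Introduction}

Throughout, $M$ is a smooth, connected, complete Riemannian manifold
of dimension $n\geq2$ with $\sec_M\geq1$, and submanifolds are
connected and embedded. The model spaces are the unit sphere $\Sp^n$
and the projective spaces $\mathbb{KP}^m$
($\mathbb K=\mathbb C,\mathbb H,\mathbb Ca$) with the canonical
metric, for which $1\leq\sec\leq4$. Each of them contains pairs of
totally geodesic submanifolds at distance $\frac\pi2$.
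\begin{equation}\label{question}
\text{\it Does a single pair of this kind force $M$ to be covered by
a model space?}
\end{equation}

Such a pair gives $\diam(M)\geq\frac\pi2$. So the work of
Grove--Shiohama, Gromoll--Grove and Wilking settles the question
unless $M$ is a topological sphere.

\begin{theorem}[{[GS], [GG], [Wi]}]\label{diam}
If $\diam(M)\geq\frac\pi2$ and $M$ is not homeomorphic to a sphere,
then $M$ is isometric to one of
\begin{equation}\label{list}
\Sp^n/\Gamma,\quad \mathbb{CP}^m,\ \mathbb{HP}^m\ (m\geq2),\quad
\mathbb Ca\mathbb P^2,\quad \mathbb{CP}^m/\mathbb Z_2\
(m\geq3\text{ odd}),
\end{equation}
where $\Gamma\subset O(n+1)$ acts freely on $\Sp^n$ and reducibly on
$\mathbb R^{n+1}$.
\end{theorem}

We allow $\Gamma$ to be trivial in (\ref{list}). On a sphere there
are many metrics with $\sec\geq1$ and diameter greater than
$\frac\pi2$, so a pair of points has to be excluded from
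(\ref{question}). For submanifolds of the largest possible dimensions,
Rong--Wang gave the answer.

\begin{theorem}[{[RW]}]\label{RW}
Let $M_1^{n_1}$ and $M_2^{n_2}$ be compact totally geodesic
submanifolds of $M$ with $|M_1M_2|\geq\frac\pi2$. Then
$n_1+n_2\leq n-1$, and if equality holds then $\sec_M\equiv1$.
\end{theorem}

Su--Sun--Wang [SSW] treated the case $n_1+n_2=n-2$, $n\geq 3$. They
showed that $M$ is isometric to $\Sp^n/\mathbb Z_h$,
$\mathbb{CP}^{\frac n2}$ or $\mathbb{CP}^{\frac n2}/\mathbb Z_2$,
leaving two cases open: $n=3$ with one $M_i$ a closed geodesic shorter
than $2\pi$, and $n=4$ with one $M_i$ an $\mathbb{RP}^2$. In their
Problem 0.8 they asked whether a simply connected $M$ is a model space
when $n\geq8$ and $n_1+n_2\geq n-4$, or when $n\geq16$ and
$n_1+n_2\geq n-8$.

We answer (\ref{question}) completely. A point and a geodesic are
enough, whatever the dimension of $M$.

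\begin{main}
For a complete $M^n$ $(n\geq2)$ with $\sec_M\geq1$, the following are
equivalent.

\noindent{\rm(i)} Some geodesic of length $2\pi$ stays at distance
$\geq\frac\pi2$ from some point.

\noindent{\rm(ii)} There are complete totally geodesic submanifolds
$M_1^{n_1},M_2^{n_2}\subset M$ with $n_1+n_2\geq1$ and
$|M_1M_2|\geq\frac\pi2$.

\noindent{\rm(iii)} $M$ is isometric to one of the spaces in
{\rm(\ref{list})}.
\end{main}

\begin{coro}\label{cor}
Let $M_1$ and $M_2$ be as in {\rm(ii)}.

\noindent{\rm(0.3.1)} If $n_1+n_2=n-2$, then $M$ is isometric to
$\Sp^n/\mathbb Z_h$, $\mathbb{CP}^{\frac n2}$ or
$\mathbb{CP}^{\frac n2}/\mathbb Z_2$, with no exception.

\noindent{\rm(0.3.2)} If $M$ is simply connected, then it is isometric
to $\Sp^n$ or to a $\mathbb{KP}^m$ with
$\dim_{\mathbb R}\mathbb K\leq n-n_1-n_2$. In particular, Problem
$0.8$ of {\rm[SSW]} has an affirmative answer.
\end{coro}

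\begin{remark}
(0.4.1) In every dimension, (i) ceases to imply (iii) if $2\pi$ is
replaced by a smaller number (see A.2 in the Appendix). Small
perturbations of $\Sp^n$ show the same for $\frac\pi2$.

\noindent(0.4.2) By the Main Theorem, the $\mathbb{RP}^2$ of curvature
$1$ has no distance preserving embedding into a topological sphere
with $\sec\geq1$. This answers Problem 0.7 of [SSW] for such
embeddings. We make no claim about embeddings that only preserve the
metric tensor, or about the conjecture of [SSW] on Alexandrov spaces.

\noindent(0.4.3) Guijarro--Wilhelm [GW] proved that $M$ is covered by
a model space if it has a closed submanifold of positive dimension
with focal radius $\frac\pi2$. Their hypothesis concerns all normal
geodesics of the submanifold, while (i) may provide only one at each
point. A K\"ahler analogue of the theorem of [SSW], again with
$n_1+n_2=n-2$, is proved in [Z].
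\end{remark}

We close this section with the key points of the proof.

\begin{remark}
We must show that a topological sphere satisfying (i) is round. The
geodesic $\gamma$ in (i) turns out to be closed, and each minimal
geodesic from $\gamma$ to the given point spans a totally geodesic
hemisphere with boundary $\gamma$. This does not yet give two points
at distance $\pi$, since there may be shortcuts outside the hemisphere.

\noindent(0.5.1) If there is only one such hemisphere, we can slide
the point towards $\gamma$ and keep all the geodesics from it to
$\gamma$ minimal (Lemma \ref{one}).

\noindent(0.5.2) If there are several, then two of them either are
opposite or bound a $3$-dimensional spherical lens (Lemma
\ref{several}). The lens is filled in by sweeping it with short
chords. The idea of sweeping comes from the work of Buyalo and of
Panov--Petrunin on open sets of constant curvature (see [PP]). We have
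no such open set, and Lemma \ref{chord} is the estimate that replaces it.

\noindent(0.5.3) An extremal choice of the point then puts us in the
setting of the dual convex sets of [GG]. Our use of holonomy and of
critical point theory there follows [GG] and its adaptation to larger
diameter in [ChG]. In those papers dual sets with boundary are the
non-rigid case. Lemma \ref{nobdry} rules this case out.
\end{remark}

\section{Toponogov's Theorem and Convex Sets}

Geodesics have unit speed. We write $|xz|$ for the distance,
$\Sigma_xM$ for the unit sphere of $T_xM$, and
$\Uparrow_x^z\subset\Sigma_xM$ for the set of directions of minimal
geodesics from $x$ to $z$. Put $f_z=\cos|z\,\cdot\,|$.

\begin{theorem}[{[CE], [GM]}]\label{top}
Let $z\in M$, let $c$ be a geodesic, and let $\phi=f_z\circ c$.

\noindent{\rm(i)} $\phi''+\phi\geq0$ in the sense of distributions.
In particular,
\begin{equation}\label{mid}
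\phi(t-s)+\phi(t+s)\geq2\cos s\,\phi(t)
\quad\text{for }0\leq s\leq\tfrac\pi2.
\end{equation}

\noindent{\rm(ii)} If $r=|zc(0)|$ and $w\in\Uparrow_{c(0)}^z$, then
for $|t|\leq\pi$
\begin{equation}\label{hinge}
\phi(t)\geq\cos r\cos t+\sin r\sin t\,\langle w,c'(0)\rangle .
\end{equation}

\noindent{\rm(iii)} Suppose that $0<r<\pi$, that $w\neq\pm c'(0)$, and
that equality holds in {\rm(\ref{hinge})} on $[0,t_1]$, where $t_1$ is
less than the injectivity radius. Then the hinge spans a totally
geodesic triangle of curvature $1$, whose geodesics from $z$ are
minimal in $M$.
\end{theorem}

If equality holds in (\ref{hinge}) on an interval of any length
containing $0$, then (iii) can be applied repeatedly. Consecutive
triangles have the same tangent plane at their common vertex on $c$,
hence along their common side. They therefore form one totally
geodesic immersed surface, which is the image under $\exp_z$ of a
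region in a plane. We record the case $\phi\equiv0$.

\begin{coro}\label{transport}
Suppose that $f_p\equiv0$ along a geodesic $c$, and that
$v\in\Uparrow_{c(0)}^p$ is perpendicular to $c'(0)$. Then the parallel
translate $v(t)$ lies in $\Uparrow_{c(t)}^p$. The directions
$\sigma(t)$ at $p$ of the corresponding minimal geodesics run along a
great circle with unit speed, and $c(t)=\exp_p\frac\pi2\sigma(t)$.
\end{coro}

A nonempty compact set is {\it $\pi$-convex} if it contains every
geodesic of length $<\pi$ whose ends it contains. If $u''+u\geq0$
along all geodesics, then $\{u\leq0\}$ is empty or $\pi$-convex. We
need the following standard facts ([CG], [GG], [Pe, \S3.3]).

\begin{lemma}\label{convex}
Let $\diam(M)<\pi$ and let $B$ be $\pi$-convex. Then $B$ is a
connected topological manifold with possibly empty boundary
$\partial B$. Its interior $B^\circ$ is a totally geodesic submanifold,
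and small metric neighborhoods of $B$ deformation retract onto $B$.

If $\partial B\neq\emptyset$, then $B$ is contractible and
$\rho=\sin|\partial B\,\cdot\,|$ satisfies $\rho''+\rho\leq0$ along
geodesics in $B$. Hence $\rho$ has a unique maximum point, the soul of
$B$, and no geodesic loop in $B$ is based there.
\end{lemma}

\section{Preliminaries}

Let
$$S(U,V)W=R(U,V)W-\langle V,W\rangle U+\langle U,W\rangle V$$
be the excess of the curvature tensor over that of the unit sphere,
and write $S(U,V,W,X)=\langle S(U,V)W,X\rangle$. It has the symmetries
of $R$, it satisfies both Bianchi identities, and $S(U,V,V,U)\geq0$.
A smooth function $\mu\geq0$ satisfies $|d\mu|\leq C\sqrt\mu$ on
compact sets (Glaeser's inequality). Applying this on $TM\oplus TM$,
we get for unit vectors $U,V,W$
\begin{equation}\label{glaeser}
|S(U,V)V|+|S(V,U)U|+|(\nabla_WS)(U,V,V,U)|\leq C\sqrt{S(U,V,V,U)} .
\end{equation}
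In particular, $N_T=\{U\mid S(U,T,T,U)=0\}$ is a linear subspace for
every vector $T$. By polarization, for $U,V\in N_T$ and any $W$,
\begin{equation}\label{null}
S(U,T)T=0,\quad S(T,U)V+S(T,V)U=0,\quad(\nabla_WS)(U,T,T,V)=0 .
\end{equation}

Let $a\in\Sigma_xM$ and $c_a(t)=\exp_x(ta)$. We call a vector
$e\perp a$ {\it null at $a$} if its parallel translate along $c_a$
lies in $N_{c_a'(t)}$ for $0\leq t\leq\pi$. This is a closed condition
on $(a,e)$, and the null vectors at $a$ form a linear subspace.

\begin{lemma}\label{chord}
There is $\varepsilon=\varepsilon(M)\in(0,1)$ with the following
property. Let $a:[0,l]\to\Sigma_xM$ be an arc of a great circle with
$0<l\leq\varepsilon$. Suppose that $a'(0)$ is null at $a(0)$ and that
$\exp_x(\pi a(0))=\exp_x(\pi a(l))$. Then $a'(\theta)$ is null at
$a(\theta)$ for all $\theta$, the point $\exp_x(\pi a(\theta))$ does
not depend on $\theta$, and
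$$\Lambda(t,\theta)=\exp_x(ta(\theta)),\qquad 0<t<\pi,$$
is a totally geodesic isometric immersion of
$dt^2+\sin^2t\,d\theta^2$.
\end{lemma}

\begin{proof}
We work on $[0,\pi]\times[0,l]$. For fields along $\Lambda$ a prime
means $\nabla_t$, and all constants depend only on $M$. Let
$T=\partial_t\Lambda$, and let $E$ be the field with $E'=0$ and
$E(0,\theta)=a'(\theta)$. Write $\partial_\theta\Lambda=\sin t\,E+Y$
and put
$$\mu=S(E,T,T,E),\quad P=S(E,T)T,\quad Q=S(T,E)E,\quad
\kappa(\theta)=\int_0^\pi\mu\sin^2t\,dt .$$
By (\ref{glaeser}) we have $|P|+|Q|\leq C\sqrt\mu$, and by
Cauchy--Schwarz $\int_0^\pi\sin t\sqrt\mu\,dt\leq C\sqrt\kappa$. The
field $Y$ is perpendicular to $T$, and the Jacobi equation reads
\begin{equation}\label{Y}
Y''+R(Y,T)T=-\sin t\,P,\qquad Y(0)=Y'(0)=0 .
\end{equation}
The field $Z=\nabla_\theta E+\cos t\,T$ satisfies $Z(0)=0$ and
$Z'=\sin t\,Q+R(T,Y)E$. Therefore
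\begin{equation}\label{frame}
\nabla_\theta T=\cos t\,E+Y',\quad\nabla_\theta E=-\cos t\,T+Z,\quad
|Y|+|Y'|+|Z|\leq C\sqrt\kappa .
\end{equation}

\noindent{\bf Claim:} $|\nabla_\theta Y|\leq C\sqrt\kappa$.

The second Bianchi identity gives, for any vector $W$,
$$(\nabla_ES)(E,T,T,W)=-\langle Q',W\rangle+(\nabla_WS)(E,T,T,E).$$
So $(\nabla_ES)(E,T)T=-Q'+O(\sqrt\mu)$ by (\ref{glaeser}). With
(\ref{frame}) this yields
\begin{align*}
\nabla_\theta P&=\sin t\,(\nabla_ES)(E,T)T-\cos t\,Q+O(\sqrt\kappa)\\
&=-(\sin t\,Q)'+O(\sin t\sqrt\mu+\sqrt\kappa).
\end{align*}
Apply $\nabla_\theta$ to (\ref{Y}). The commutator terms, and the
terms from differentiating $R(\cdot,T)T$, are $O(|Y|+|Y'|)$. Hence
$V=\nabla_\theta Y$ satisfies
$$V''+R(V,T)T=(\sin^2t\,Q)'+O(\sin t\sqrt\mu+\sqrt\kappa),\qquad
V(0)=V'(0)=0 .$$
Thus the pair $(V,\,V'-\sin^2t\,Q)$ solves a linear first order system
with bounded coefficients, zero initial value, and a forcing term of
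$L^1$-norm at most $C\sqrt\kappa$. The claim follows.

Let $I=\int_0^l\sqrt\kappa\,d\theta$. Since $\kappa(0)=0$, we have
$Y(\cdot,0)=0$, and the claim gives $|Y|\leq CI$ everywhere. By
(\ref{Y}), the function $\psi=\langle Y,E\rangle$ satisfies
$\psi''+\psi=-\mu\sin t-\langle Y,P\rangle$. Multiplying by $\sin t$
and integrating, we obtain
\begin{equation}\label{end}
\langle Y,E\rangle(\pi,\theta)
=-\kappa(\theta)+O\big(I\sqrt{\kappa(\theta)}\big).
\end{equation}

The curve $q(\theta)=\Lambda(\pi,\theta)$ is closed and has velocity
$\dot q=Y(\pi,\theta)=O(I)$. Along $q$ consider the field
$H=\cos\theta\,E-\sin\theta\,T$. By (\ref{frame}),
$|\nabla_\theta H|\leq C\sqrt\kappa$. For small $\varepsilon$ the
curve $q$ lies in a normal coordinate ball of fixed size about $q(0)$,
and in these coordinates the components of the covector
$\langle H,\cdot\rangle$ vary by $O(I)$. Since $q$ is closed, it
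follows that $\int_0^l\langle H,\dot q\rangle\,d\theta=O(I^2)$. As
$Y\perp T$, (\ref{end}) now gives
$$\int_0^l\kappa\cos\theta\,d\theta\leq CI^2
\leq Cl\int_0^l\kappa\,d\theta .$$
For small $\varepsilon$ this forces $\kappa\equiv0$. Then $\mu$, $Y$
and $Z$ vanish, and the assertions follow from (\ref{frame}).
\end{proof}

\begin{lemma}\label{lune}
Let $\Delta$ be a closed lune with angle in $(0,\pi)$ in a great
$2$-sphere of $\Sigma_xM$, with sides $\ell_1$ and $\ell_2$. Suppose
that $\exp_x(\pi a)=y$ for all $a\in\ell_1\cup\ell_2$, and that the
tangent plane $T_a\Delta$ consists of null vectors for all
$a\in\ell_1$. Then both properties hold for all $a\in\Delta$.
\end{lemma}

\begin{proof}
Let $G\subset\Delta$ be the closed set where both properties hold, so
that $\ell_1\subset G$. Call an arc of a great circle in $\Delta$
{\it admissible} if its length is at most $\varepsilon$, it meets the
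interior of $\Delta$, and its ends lie in $G\cup\ell_2$. At least one
end of an admissible arc lies in $G$, so Lemma \ref{chord} applies to
it. Hence a point that lies on two admissible arcs with different
tangent lines belongs to $G$.

An interior point near a vertex of $\Delta$ lies on two such arcs from
$\ell_1$ to $\ell_2$. So $G$ contains neighborhoods in $\Delta$ of
both vertices. Suppose that $G\neq\Delta$, and let $D$ be the smallest
closed disc about the center of $\Delta$ that contains
$\Delta\setminus G$. Its radius is less than $\frac\pi2$, so it is
strictly convex. Choose $b\in\partial D$ in the closure of
$\Delta\setminus G$.

Every interior point of $\Delta$ close enough to $b$ lies on two arcs
of length $\varepsilon$, with different tangent lines, whose ends are
outside $D$. The intersections of these arcs with $\Delta$ end in
$(\Delta\setminus D)\cup\ell_1\cup\ell_2$, so they are admissible.
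Thus $G$ contains a neighborhood of $b$ in $\Delta$, a contradiction.
\end{proof}

The next lemma will supply the hypothesis on $\ell_1$. Let
$\Sp^2_+=\{\xi\in\Sp^2\mid\xi_3\geq0\}$, with boundary
$\tilde\gamma(t)=(\cos t,\sin t,0)$. A {\it hemisphere} in $M$ is a
totally geodesic isometric immersion $h:\Sp^2_+\to M$.

\begin{lemma}\label{parallel}
Let $h$ be a hemisphere with boundary $\gamma=h\circ\tilde\gamma$. Let
$(r,\alpha)$ be polar coordinates about an interior point $\tilde z$,
and let $T=\partial_r$. Let $E$ be a smooth unit normal field along
$h$, defined away from $\tilde z$, which is parallel along the rays
from $\tilde z$ and along $\gamma$. Suppose that $E\in N_T$ everywhere
and that $E\in N_{\gamma'}$ along $\gamma$. Then $E$ is parallel, and
$E\in N_U$ for every tangent vector $U$ of $h$ away from $\tilde z$.
\end{lemma}

\begin{proof}
Let $X=\partial_\alpha/\sin r$. Then $X\in N_T$, $\nabla_TX=0$ and
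$\nabla_XT=\cot r\,X$.

\vskip1mm

Step 1. Put $\omega=S(T,E)X$. By (\ref{null}) and the first Bianchi
identity,
$$S(T,X)E=-\omega,\qquad S(X,E)T=2\omega .$$
By (\ref{null}) and the second Bianchi identity,
$$(\nabla_XS)(T,E)T=(\nabla_TS)(T,E)X=\nabla_T\omega.$$
Differentiate $S(T,E)T=0$ in the direction $X$, and use
$\nabla_r\nabla_\alpha E=R(\partial_r,\partial_\alpha)E$. This gives
a homogeneous linear system along each ray:
$$\nabla_T\omega=-3\cot r\,\omega-S(T,\nabla_XE)T,\qquad
\nabla_T(\sin r\,\nabla_XE)=-\sin r\,\omega .$$
On the boundary, $\gamma'=aT+bX$ with $b\neq0$, so $\nabla_XE=0$ there.
Moreover $T,E\in N_{\gamma'}$, so by (\ref{null})
$$0=S(\gamma',T)E+S(\gamma',E)T=3b\,\omega .$$
Hence $\omega$ and $\nabla_XE$ vanish identically. Thus $E$ is
parallel, and
\begin{equation}\label{mixed}
S(E,T)T=S(E,T)X=S(E,X)T=0 .
\end{equation}

Step 2. It remains to prove that $\tau=S(E,X,X,E)\geq0$ vanishes. On
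the boundary it does, since $0=S(E,\gamma',\gamma',E)=b^2\tau$.

Let $\varphi$ be the restriction to $\Sp^2_+$ of a linear function, so
that $\Hess\varphi=-\varphi g$. Consider the surfaces
$h_s=\exp(s\varphi E)$ near a point other than $\tilde z$. Their
second fundamental forms are
\begin{align*}
{\rm II}_s(U,V)&=s\big(\nabla^2_{U,V}(\varphi E)+R(\varphi E,U)V\big)^\perp
+O(s^2)\\
&=s\varphi\,(S(E,U)V)^\perp+O(s^2).
\end{align*}
By (\ref{mixed}), ${\rm II}_s(T,\cdot)=O(s^2)$. So by the Gauss
equation the curvature of $h_s$ is at least $1+O(s^3)$. The induced
metrics are
$$g+s^2(d\varphi^2-\varphi^2g)-s^2\varphi^2\tau\sin^2r\,d\alpha^2
+O(s^3).$$
The term $d\varphi^2-\varphi^2g=\frac12\Hess\varphi^2$ is a Lie
derivative of $g$, so it does not affect the curvature at order $s^2$.
With $\psi=\varphi^2\tau\sin r$, the curvature is therefore
$$1+\frac{s^2}{2\sin r}\,(\partial_r^2\psi+\psi)+O(s^3).$$
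We conclude that $\partial_r^2\psi+\psi\geq0$.

Given an interior point $m\neq\tilde z$, choose $\varphi$ to vanish at
$m$ but not on the whole ray through $m$. The part of this ray from
$m$ to the boundary is shorter than $\pi$, and $\psi$ vanishes at both
of its ends. Hence $\psi\leq0$ on it, and so $\tau=0$ on it.
\end{proof}

\section{Proof of the Main Theorem}

Clearly (ii) implies (i). Each space in (\ref{list}) satisfies (ii).
For $\mathbb{KP}^m$ take a point and its cut locus, and for the
quotients use two orthogonal invariant subspaces. By Theorem
\ref{diam}, it remains to prove the following.

\begin{prop}\label{sphere}
If $M$ is homeomorphic to a sphere and satisfies {\rm(i)}, then $M$ is
isometric to $\Sp^n$.
\end{prop}

By Toponogov's Maximal Diameter Theorem ([CE]), $\diam(M)=\pi$ holds
only for $\Sp^n$. So we assume that $\diam(M)<\pi$ and look for a
contradiction.

Let $\gamma:[-\pi,\pi]\to M$ be a geodesic with
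$f_{p_0}\circ\gamma\leq0$. By (\ref{mid}) with $s=\frac\pi2$, we have
$f_{p_0}\circ\gamma\equiv0$. By (\ref{hinge}) and Corollary
\ref{transport}, $\gamma$ extends to a $2\pi$-periodic geodesic, which
need not be simple. Put
$$K=\Big\{z\in M\ \Big|\ \int_0^{2\pi}f_z(\gamma(t))\,dt\leq0\Big\}.$$
This set contains $p_0$ and is $\pi$-convex.

Fix $z\in K$ and let $\phi=f_z\circ\gamma$. The measure $\phi''+\phi$
is nonnegative and has nonpositive integral over a period, so it
vanishes. After shifting the parameter,
\begin{equation}\label{sinus}
f_z(\gamma(t))=\cos d\cos t,\qquad d=|z\gamma|\in(0,\tfrac\pi2].
\end{equation}
Here $d>0$ because $\diam(M)<\pi$. Write $x=\gamma(0)$ and
$y=\gamma(\pi)$.

Let $w\in\Uparrow_{\gamma(t)}^z$ and $r=|z\gamma(t)|$. By
(\ref{hinge}), $\sin r\,\langle w,\gamma'(t)\rangle=\phi'(t)$, and so
$$\sin r\;w=-\cos d\sin t\;\gamma'(t)+\sin d\;v$$
for a unit vector $v\perp\gamma'(t)$. Extend $v$ to a parallel field
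along $\gamma$, and let $\Phi_z$ be the set of all fields obtained in
this way. For the hinge formed by $w$ and $\gamma$, equality holds in
(\ref{hinge}) at all times. Hence, by Theorem \ref{top}(iii) and the
comment after it, each $v\in\Phi_z$ is $2\pi$-periodic and
$$h_v(\cos s\,\tilde\gamma(t)+\sin s\,e_3)=\exp_{\gamma(t)}(sv(t))$$
is a hemisphere. It maps $\tilde z=(\cos d,0,\sin d)$ to $z$, and it
maps the rays from $\tilde z$ to minimal geodesics. In particular,
$\Phi_z$ corresponds bijectively to the compact set
$\Uparrow_{\gamma(t)}^z$ for every $t$.

Apply (\ref{hinge}) at $\exp_{\gamma(t)}W$, and recall that limits of
minimal geodesics are minimal. This gives, for $W\perp\gamma'(t)$ and
uniformly in $t$,
\begin{equation}\label{first}
f_z(\exp_{\gamma(t)}W)\leq\cos d\cos t
+\sin d\max_{v\in\Phi_z}\langle v(t),W\rangle+o(|W|).
\end{equation}
We will improve the error term by means of the following fact, which
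is proved by iterating its hypothesis. Let $0<q<1$ and $k\geq2$, and
let $m$ be a function of small $\epsilon>0$. Then
\begin{equation}\label{iter}
m(\epsilon)\leq\frac{m(q\epsilon)}q+C\epsilon^k\ \text{ and }\
\limsup_{\epsilon\to0}\frac{m(\epsilon)}\epsilon\leq0
\quad\Longrightarrow\quad m(\epsilon)\leq C'\epsilon^k .
\end{equation}

Parts a and b treat the two possibilities for the size of $\Phi_z$,
and Part c combines them.

\vskip3mm

\noindent{\bf Part a.} On points $z\in K$ with $\#\Phi_z=1$.

\begin{lemma}\label{one}
If $\Phi_z=\{v\}$, then some point of $K$ is closer to $\gamma$ than
$z$ is.
\end{lemma}

\begin{proof}
For $W\perp\gamma'(t)$ put
$$F(t,W)=f_z(\exp_{\gamma(t)}W)-\cos d\cos t
-\sin d\,\langle v(t),W\rangle,$$
and let $m(\epsilon)$ be the maximum of $F$ over all $t$ and
$|W|\leq\epsilon$. Let $J$ be the Jacobi field along $\gamma$ with
$J(t)=W$ and $J'(t)=0$. By Rauch's second comparison theorem ([CE]),
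there is $t_1\in(0,\frac\pi2)$, independent of $t$ and $W$, such that
$|J(t\pm t_1)|\leq\cos t_1\,|W|$. Since $R(v,\gamma')\gamma'=v$, we
also have
$\langle v,J\rangle(t\pm t_1)=\cos t_1\,\langle v(t),W\rangle$.

Let $c$ be the geodesic from $\exp_{\gamma(t)}W$ whose velocity is the
parallel translate of $\gamma'(t)$. Then $c(\pm t_1)$ is within
$C|W|^2$ of $\exp J(t\pm t_1)$. So (\ref{mid}), applied to $c$, gives
$$2\cos t_1\,F(t,W)\leq F(t+t_1,J(t+t_1))+F(t-t_1,J(t-t_1))+C|W|^2 .$$
Together with (\ref{first}), this shows that (\ref{iter}) applies with
$q=\cos t_1$ and $k=2$. Thus $F(t,W)\leq C|W|^2$. Consequently
$|z\,\cdot\,|$ has a smooth lower support function at each $\gamma(t)$.

It follows that $\gamma(t)$ is not conjugate to $z$ along the minimal
geodesic between them (cf.\ [CMS]). Indeed, let $r$ be the length of
this geodesic and $\mathcal I$ its index form. The support function
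gives $\mathcal I(Y,Y)\geq-C|Y(r)|^2$ for all normal fields $Y$ with
$Y(0)=0$. If a Jacobi field $Y_0\neq0$ vanished at both ends, then
$$\mathcal I(Y+\lambda Y_0,Y+\lambda Y_0)
=\mathcal I(Y,Y)+2\lambda\langle Y_0'(r),Y(r)\rangle$$
would violate this bound for suitable $Y$ and $\lambda$.

The minimal geodesic is also unique, so $\gamma$ misses the cut locus
of $z$. Let $\tilde z'=(\cos d',0,\sin d')$ with $d'$ slightly less
than $d$, and let $z'=h_v(\tilde z')$. By continuity of the distance
to the cut locus, $h_v$ maps all rays from $\tilde z'$ to minimal
geodesics. Hence $f_{z'}(\gamma(t))=\cos d'\cos t$, so $z'\in K$ and
$|z'\gamma|=d'<d$.
\end{proof}

\vskip1mm

\noindent{\bf Part b.} On points $z\in K$ with $\#\Phi_z\geq2$.

\begin{lemma}\label{several}
If $\#\Phi_z\geq2$, then either $\Phi_z$ contains two opposite fields,
or there is a geodesic loop at $z$ with length in $(0,\pi)$.
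\end{lemma}

\begin{proof}
Assume that $\Phi_z$ contains no opposite fields. Fix $v_2\in\Phi_z$,
put $W=-v_2$, and let $v_1\in\Phi_z$ maximize $\langle\cdot,W\rangle$.
Then $v_1\neq\pm v_2$. Let $\lambda=\sin d\,\langle v_1,W\rangle$.

\vskip1mm

\noindent{\bf Claim 1:} {\it For small $s>0$ and all $t$,}
\begin{equation}\label{third}
f_z(\exp_{\gamma(t)}sW)\leq\cos d\cos t\cos s+\lambda\sin s+Cs^3 .
\end{equation}

Put $\xi(t,s)=\cos s\,\tilde\gamma(t)+\sin s\,e_3$, and define a smooth
map on a band about the equator of $\Sp^2$ by
$\bar h(\xi(t,s))=\exp_{\gamma(t)}sW$. On the half $s\leq0$ it is a
reflected copy of $h_{v_2}$. Let
$$\tilde c_{t,s}(u)=\cos u\,\xi(t,s)+\sin u\,\tilde\gamma'(t),$$
and let $c_{t,s}$ be the geodesic from $\exp_{\gamma(t)}sW$ whose
velocity is the parallel translate of $\gamma'(t)$. The points
$c_{t,s}(\pm\frac\pi3)$ and $\bar h(\tilde c_{t,s}(\pm\frac\pi3))$
depend smoothly on $(t,s)$ and coincide for $s\leq0$. So their
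distance is $O(s^3)$ for $s>0$.

Let $m(\epsilon)$ be the maximum of
$f_z(\bar h(\xi))-\cos d\,\xi_1-\lambda\xi_3$ on the parallel
$\xi_3=\epsilon$. If $\sin s=\epsilon$, the points
$\tilde c_{t,s}(\pm\frac\pi3)$ lie on the parallel
$\xi_3=\frac\epsilon2$, and their sum is $\xi(t,s)$. So (\ref{mid}),
applied to $c_{t,s}$, gives
$m(\epsilon)\leq2m(\frac\epsilon2)+C\epsilon^3$. Claim 1 follows from
(\ref{first}) and (\ref{iter}).

\vskip1mm

Let $E$ be the unit field along $\gamma$ in the direction of
$W-\langle W,v_1\rangle v_1$. It is parallel and normal to $h_{v_1}$,
and it lies in $N_{\gamma'}$ because $v_1$ and $v_2$ do. Extend it over
$h_{v_1}$, away from $\tilde z$, by parallel translation along the rays
from $\tilde z$. Let $T$ be the unit tangent field of these rays.

\vskip1mm

\noindent{\bf Claim 2:} $E\in N_T$.

Consider the ray from $z$ to $\gamma(t)$, of length $L$, and translate
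$W(t)$ parallel along it. Vary the ray with $z$ fixed and with end
point $\exp_{\gamma(t)}sW$, so that the normal part of the variation
field is that of $\frac{\sin r}{\sin L}W$. The first and second
variation formulas give
\begin{align*}
f_z(\exp_{\gamma(t)}sW)\geq{}&\cos d\cos t\cos s+\lambda\sin s\\
&+\frac{s^2}{2\sin L}\int_0^L\sin^2r\;S(W,T,T,W)\,dr-Cs^3 .
\end{align*}
Comparing with (\ref{third}), we see that $W\in N_T$ along the ray.
The component of $W$ tangent to $h_{v_1}$ lies in $N_T$, and the normal
component is a nonzero multiple of $E$. This proves Claim 2.

\vskip1mm

Now Lemma \ref{parallel} applies to $h_{v_1}$ and $E$. Let
$\ell_j\subset\Sigma_xM$ be the half circle from $\gamma'(0)$ through
$v_j(0)$ to $-\gamma'(0)$, and let $\Delta$ be the convex lune between
$\ell_1$ and $\ell_2$. For $a\in\ell_j$, the geodesic $c_a$ runs in
$h_{v_j}$ and reaches $y$ at time $\pi$. For $a\in\ell_1$, the plane
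$T_a\Delta$ is spanned by $E$ and a vector tangent to $h_{v_1}$. By
Lemma \ref{parallel} both are null at $a$; for the one geodesic through
$\tilde z$ this follows by continuity. So Lemma \ref{lune} applies to
$\Delta$, and then Lemma \ref{chord} applies to every short arc in
$\Delta$.

Identify the linear span of $\Delta$ with a tangent space
$T_{\tilde x}\Sp^3$. On the convex lens
$\{\exp_{\tilde x}(ta)\mid a\in\Delta,\ 0\leq t\leq\pi\}$ define
$$\Psi(\exp_{\tilde x}(ta))=\exp_x(ta).$$
A geodesic segment in the lens that misses $\pm\tilde x$ lies over an
arc of $\Delta$. So by Lemma \ref{chord}, $\Psi$ maps it to a geodesic
of the same length. The two points $\exp_{\tilde x}(d\,v_j(0))$ are
distinct and not antipodal, the segment between them misses
$\pm\tilde x$, and $\Psi$ maps both of them to $z$. The image of this
segment is the required loop.
\end{proof}

\vskip1mm

\noindent{\bf Part c.} On the dual sets determined by $\gamma$.

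\vskip2mm

Consider the disjoint $\pi$-convex sets
$$A=\{z\mid|z\gamma|\geq\tfrac\pi2\}\subset K,\qquad
B=\{z\mid|zA|\geq\tfrac\pi2\}\supset\gamma .$$
Since $\gamma\subset B$, we also have $A=\{z\mid|zB|\geq\frac\pi2\}$.

\begin{lemma}\label{opposite}
There is $v_0\in\Sigma_xM$ such that both $p=\exp_x(\frac\pi2v_0)$ and
$p^*=\exp_x(-\frac\pi2v_0)$ lie in $A$.
\end{lemma}

\begin{proof}
We first show that $K=A$. Let $z\in K$ be nearest to $\gamma$, with
$\gamma$ parametrized as in (\ref{sinus}), and suppose that
$d<\frac\pi2$. By Lemma \ref{one}, $\#\Phi_z\geq2$. Two opposite fields
in $\Phi_z$ give a geodesic loop at $z$ of length $2d$. So in either
case of Lemma \ref{several} there is a geodesic loop at $z$ of some
length $2l\in(0,\pi)$. Its midpoint $z_0$ lies in $K$. Hence, by
(\ref{mid}),
$$f_x(z_0)=-f_y(z_0)\geq-\frac{f_y(z)}{\cos l}=\frac{\cos d}{\cos l}
>\cos d,$$
contrary to the choice of $z$. Thus $K=A$, and by Lemma \ref{one} we
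have $\#\Phi_z\geq2$ for all $z\in A$.

If $A$ is a point, let $z$ be this point. If $\partial A\neq\emptyset$,
let $z$ be the soul of $A$. A geodesic loop at $z$ shorter than $\pi$
would lie in $A$, which is impossible. So $\Phi_z$ contains opposite
fields by Lemma \ref{several}, and the lemma holds with $p=p^*=z$.

In the remaining case $A$ contains a complete geodesic. Along it
$f_x\equiv0$, so (\ref{hinge}) and Corollary \ref{transport} give a
whole great circle of directions from $x$ to $A$.
\end{proof}

\begin{lemma}\label{nobdry}
$\partial B=\emptyset$.
\end{lemma}

\begin{proof}
By (\ref{hinge}) at $x$, we have $f_p+f_{p^*}\geq0$ on $M$. So $f_p$
and $f_{p^*}$ both vanish on $B$. Suppose that $b\in B$,
$v\in\Uparrow_b^p$ and $-v\in\Uparrow_b^{p^*}$. By (\ref{hinge}), $v$
is perpendicular to every geodesic in $B$ issuing from $b$. By
Corollary \ref{transport}, the two conditions on $v$ are therefore
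preserved by parallel translation along broken geodesics in $B$.

The parallel translations along broken geodesic loops in $B$ at $x$
form a subgroup of $O(T_xM)$. The orbit of $v_0$ under its closure is a
compact submanifold of $\Sigma_xM$, possibly disconnected or finite.
Translating this orbit to $b\in B$ along a broken geodesic in $B$ gives
a subset of $\Uparrow_b^p$ that does not depend on the path. Let
$O_b\subset\Sigma_pM$ be the set of directions at $p$ of the
corresponding minimal geodesics. It is a compact submanifold, because
the geodesic flow acts by diffeomorphisms. By Corollary
\ref{transport}, every geodesic $c$ in $B$ lifts, from any point of
$O_{c(0)}$, to an arc $\sigma$ of a great circle with
$\sigma(t)\in O_{c(t)}$. Hence
\begin{equation}\label{orbits}
O_y=-O_x,\qquad\dist(a,O_{b'})=|bb'|\quad\text{for }b,b'\in B,\ a\in O_b .
\end{equation}
The first identity comes from lifting $\gamma$. In the second,
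``$\leq$'' comes from lifting a minimal geodesic, and ``$\geq$'' is
(\ref{hinge}) at $p$.

Choose $\delta\in(0,\pi)$ such that every great circle leaving $O_y$
perpendicularly realizes the distance to $O_y$ up to time $\delta$.

\vskip1mm

\noindent{\bf Claim:} {\it If a geodesic $c$ from $x$ lies in $B$ on
$[0,l]$, where $\pi-\delta<l<\pi$, then it lies in $B$ on $[0,\pi]$.}

Let $\sigma$ be a lift of $c$. By (\ref{orbits}),
$\dist(\sigma(t),O_x)=t$ for small $t$, so $\sigma$ is perpendicular to
$O_x$. Its great circle therefore meets $O_y=-O_x$ perpendicularly at
time $\pi$. By (\ref{orbits}) again, $|c(t)y|=\pi-t$ for
$\pi-\delta\leq t\leq l$. Thus $c|_{[\pi-\delta,l]}$, followed by a
minimal geodesic from $c(l)$ to $y$, is minimal. So this last geodesic,
which lies in $B$, is $c|_{[l,\pi]}$. The claim is proved.

\vskip1mm

Suppose that $\partial B\neq\emptyset$, and let $\rho$ be as in Lemma
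\ref{convex}. Integrating $\rho''+\rho\leq0$ over a period shows that
$\gamma\subset\partial B$. Let $U$ be the intersection of $B^\circ$
with a small convex ball about $x$. It is connected, since $\rho$ is
concave. For $b\in U$, let $c^b$ be the extension of the minimal
geodesic from $x$ to $b$, and let $l(b)$ be the largest $l$ with
$c^b([0,l])\subset B$.

Since $\rho''+\rho\leq0$, we have $l(b)\leq\pi$, and $c^b$ lies in
$B^\circ$ on $(0,l(b))$. The function $l$ is upper semicontinuous
because $B$ is closed. It is lower semicontinuous because it is the
time of existence of a geodesic in the manifold $B^\circ$. By the
claim, it takes no value in $(\pi-\delta,\pi)$.

Pick $t_0\in(\pi-\delta,\pi)$ such that $\gamma(t_0)$ is not conjugate
to $x$ along $\gamma$. A point of $B^\circ$ close to $\gamma(t_0)$ is
then joined to $x$ by a geodesic with length in $(\pi-\delta,\pi)$. By
$\pi$-convexity this geodesic lies in $B$, and by concavity of $\rho$
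it is one of the $c^b$. So $l$ exceeds $\pi-\delta$ somewhere, and
therefore $l\equiv\pi$ on $U$.

A nonnegative function with $\rho''+\rho\leq0$ on $[0,\pi]$ is a
multiple of $\sin t$. The minimal geodesic from $x$ to the soul $o$ of
$B$ is part of some $c^b$, and $\rho$ is maximal at $o$. Hence
$|xo|=\frac\pi2$. The argument applies with any point of $\gamma$ in
place of $x$, so $o\in A$. This contradicts $A\cap B=\emptyset$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sphere}]
A point $z\notin A\cup B$ has distance $<\frac\pi2$ from both $A$ and
$B$, while $|AB|\geq\frac\pi2$. By (\ref{hinge}), each minimal direction
from $z$ to $A$ makes an obtuse angle with each minimal direction from
$z$ to $B$. So $|A\,\cdot\,|$ has no critical point outside $A\cup B$.
By the isotopy lemma of [GS] and Lemma \ref{convex}, the set
$M\setminus B=\{z\mid|zA|<\frac\pi2\}$ is homotopy equivalent to $A$.

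By Lemma \ref{nobdry}, $B$ is a closed totally geodesic submanifold of
some dimension $k\geq1$. Since $M$ is a sphere, Alexander duality gives
$$\tilde H_{n-1-k}(A;\mathbb Z_2)\cong H^k(B;\mathbb Z_2)\neq0 .$$
Hence $A$ is not contractible, so $\partial A=\emptyset$, and
$\dim A\geq n-1-k$. By Theorem \ref{RW}, $\sec_M\equiv1$. Then $M$ is
the unit sphere, which contradicts $\diam(M)<\pi$. This completes the
proof of the proposition and of the Main Theorem.
\end{proof}

\vskip6mm

\noindent{\bf\Large Appendix}

\vskip4mm

\noindent{\bf A.1.} Proof of Corollary \ref{cor}

\vskip1mm

By the Main Theorem, $M$ is in the list (\ref{list}). By (\ref{mid}),
$|p_1p_2|=\frac\pi2$ for all $p_i\in M_i$.

Let $M=\mathbb{KP}^m$, and let $c$ be a minimal geodesic from $M_1$ to
$M_2$. The parallel translates along $c$ of the two tangent spaces are
perpendicular to $c'$, and by Theorem \ref{top}(iii) they lie in
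$N_{c'}$. They have no nonzero vector in common, since otherwise the
second variation would shorten $c$. In $\mathbb{KP}^m$ the space
$N_{c'}\cap c'^\perp$ has dimension $n-\dim_{\mathbb R}\mathbb K$. This
proves (0.3.2), and it excludes $\mathbb{HP}^m$ and
$\mathbb Ca\mathbb P^2$ from (0.3.1).

Now let $M=\Sp^n/\Gamma$ and $n_1+n_2=n-2$. The preimage of $M_i$ spans
a $\Gamma$-invariant subspace $V_i\subset\mathbb R^{n+1}$, with
$V_1\perp V_2$ and $\dim V_i\geq n_i+1$. If equality holds for both
$i$, then $(V_1\oplus V_2)^\perp$ is an invariant line. Otherwise
$\dim V_i=n_i+2$ for some $i$. If $n_i\geq1$, the preimage of $M_i$
would contain two disjoint great $n_i$-spheres in $\Sp^{n_i+1}$, which
is impossible. So $n_i=0$, and $V_i$ is an invariant plane. Thus
$\Gamma$ acts freely and isometrically on $\Sp^0$ or $\Sp^1$, and so it
is cyclic. \hfill$\Box$

\vskip4mm

\noindent{\bf A.2.} On the length $2\pi$ in the Main Theorem

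\vskip2mm

\noindent{\bf Proposition A.2.} {\it For every $n\geq2$ and $L<2\pi$,
the $n$-sphere has a smooth metric with $\sec\geq1$ which is not
locally symmetric, and in which a geodesic of length $L$ stays at
distance $\frac\pi2$ from a point.}

\begin{proof}
We use the familiar smoothing of a cone angle in codimension $2$. On
$\Sp^n\subset\mathbb R^{n-1}\times\mathbb R^2$, let $u$ be the norm of
the first component and $\beta$ the argument of the second. The round
metric is
$$\frac{du^2}{\Theta(u)}+u^2g_{\Sp^{n-2}}+\Theta(u)\,d\beta^2,\qquad
\Theta=1-u^2 .$$
A closed sector $D\subset\Sp^2$ of radius $\frac\pi2$ and angle $L$
misses some pair of antipodal points. Place $\Sp^2$ as a great sphere
in $\Sp^n$ so that it meets $\{u=1\}$ in exactly this pair. Then
$D\subset\{u<1-\delta\}$ for some $\delta>0$.

Let $\chi$ be a smooth convex function that vanishes for
$u\leq1-\delta$ and is positive for $u>1-\delta$. Replace $\Theta$ by
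$1-u^2-\eta\chi(u)$ with $\eta>0$ small. Let $u$ run up to the zero
$u_0$ of the new $\Theta$, and give $\beta$ the period
$4\pi/|\Theta'(u_0)|$. This defines a smooth metric on the $n$-sphere.
Its curvature operator is diagonal, with eigenvalues among
$$1+\frac{\eta\chi''}2,\qquad1+\frac{\eta\chi'}{2u},\qquad
1+\frac{\eta\chi}{u^2}.$$
So $1\leq\sec\leq2$. The curvature is $1$ on $\{u<1-\delta\}$ but not
everywhere, so the metric is not locally symmetric. By Klingenberg's
estimate ([CE]), the injectivity radius is at least
$\pi/\sqrt2>\frac\pi2$.

Since $D$ is simply connected, $\beta$ has a single-valued branch on
it. The same coordinates therefore define a totally geodesic isometric
immersion of $D$ into the new manifold. The arc of $D$ becomes a
geodesic of length $L$ at distance $\frac\pi2$ from the image of the
vertex.
\end{proof}

\end{document}
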